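# Packing dijoins from a nowhere-zero flow by a single induction

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cornuéjols, Liu and Ravi proved that a digraph with minimum dicut size $\tau$ has $\lfloor\tau/k\rfloor$ disjoint dijoins if its underlying graph has a nowhere-zero circular $k$-flow. Their proof reduces the problem to Edmonds' disjoint arborescences theorem. We give a one-page proof from the definitions, shorter than that reduction alone. It labels the arcs of the given digraph by one induction on vertex heights. It uses no auxiliary digraph, no arborescences and no outside theorem. It gives $\lceil\tau/k\rceil$ dijoins, in polynomial time once the flow is given.

## 1. Introduction

Let $D=(V,A)$ be a finite digraph, with parallel arcs allowed. Call $X\subseteq V$ *closed* if it is nonempty and no arc enters it. Write $\delta(X)$ for the set of arcs leaving $X$. A *dicut* is a set $\delta(X)$ with $X$ closed and $X\ne V$. A *dijoin* is a set of arcs that meets every dicut. Woodall [11] conjectured that if every dicut has at least $\tau$ arcs, then there are $\tau$ disjoint dijoins.

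For $g:A\to\mathbb R$, let $\partial g(v)$ be the sum of $g$ over the arcs leaving $v$ minus its sum over the arcs entering $v$. For real $k\ge2$, a *nowhere-zero circular $k$-flow* is a function $f:A\to\mathbb R$ with

$$\partial f=0\qquad\text{and}\qquad 1\le |f(e)|\le k-1\quad\text{for all } e\in A.$$

Its existence depends only on the underlying graph, since we may reverse an arc and negate its value.

**Theorem.** *If every dicut of $D$ has at least $\tau$ arcs and $D$ has a nowhere-zero circular $k$-flow, then $D$ has $\lceil\tau/k\rceil$ disjoint dijoins.*

### Previous results

With $\lfloor\tau/k\rfloor$ in place of $\lceil\tau/k\rceil$, this is the main theorem of Cornuéjols, Liu and Ravi [2, Theorem 3]. Together with Seymour's 6-flow theorem it gives $\lfloor\tau/6\rfloor$ disjoint dijoins in every digraph. To our knowledge, $1/6$ is still the best constant known, and no simpler proof has appeared.

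Their proof builds on work of Shepherd and Vetta [10]. It has five steps.

1. Turn the flow into a cut-balanced orientation.
2. Add the reverse of every arc, and give the old and new arcs weights $\tau$ and $1$. Prove that packing dijoins is equivalent to packing strongly connected subdigraphs in this weighted digraph.
3. Halve the weights and round them using the orientation. Show, separately for large and small cuts, that both halves are $\lfloor\tau/k\rfloor$-arc-connected.
4. Apply Edmonds' disjoint arborescences theorem [3] to each half.
5. Pair the in-arborescences with the out-arborescences, and translate back to dijoins.

They also remark that pairing arborescences gives $t$ disjoint dijoins whenever two disjoint arc sets each meet every dicut $t$ times. This variant avoids the rounding. It still passes through auxiliary digraphs and leaves the packing itself to Edmonds' theorem.

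### What is new

Our contribution is the proof. Step 1 becomes a one-line count. The auxiliary digraphs, the rounding, Edmonds' theorem and the translation back are all replaced by one short lemma, proved in full below. Two features keep it short.

* We consider only closed sets. On these, the size of a cut is a sum of vertex weights. This one identity gives both the fact we need about flows and the fact we need about intersecting two cuts.
* One integer per vertex records the labels still needed by all the dicuts. A single induction therefore builds all the classes, with no tree to grow and no connectivity to verify.

The following ideas are borrowed. The count is Jaeger's observation [5], which is also used in [2]. Separating the dicuts according to which side contains a root underlies [10] and [2]. Choosing an arc inside a minimal tight set is the device in Lovász's proof [7] of Edmonds' theorem. We do not claim that the statement of the lemma is new. It can be deduced from Edmonds' branching theorem [3], and the case we apply also follows from Frank's theorem on intersecting families [4]. The proof below assumes none of these results.

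The ceiling is a minor gain, which the methods of [2] can also give.

## 2. The proof

No arc enters a closed set $X$, and an arc inside $X$ contributes zero to $\sum_{v\in X}\partial g(v)$. Hence, for every $g:A\to\mathbb R$,

$$\sum_{e\in\delta(X)}g(e)=\sum_{v\in X}\partial g(v). \tag{1}$$

For $F\subseteq A$, put $d_F(X)=|F\cap\delta(X)|$. If two closed sets $X,Y$ meet, then $X\cap Y$ and $X\cup Y$ are closed. Applying (1) to the indicator function of $F$ gives

$$d_F(X\cap Y)+d_F(X\cup Y)=d_F(X)+d_F(Y). \tag{2}$$

Given *heights* $h:V\to\mathbb Z_{\ge0}$, write $h(X)=\min_{v\in X}h(v)$.

**Lemma.** *Suppose that $d_F(X)\ge h(X)$ for every closed set $X$, including $X=V$. Then we can give each arc of $F$ at most one label so that, for every closed $X$, all the labels $1,\dots,h(X)$ appear in $\delta(X)$.*

*Proof.* We use induction on $\sum_v h(v)$, and write $d=d_F$. Let $m$ be the largest height and $W$ the set of vertices of height $m$. If $m=0$, there is nothing to prove. If an arc enters $W$, lower the height of its head by one. Every closed set containing the head also contains the tail, so no closed set changes height, and induction applies. We may therefore assume that $m>0$ and $W$ is closed.

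Call a closed set $X$ *tight* if it meets $W$ and $d(X)=h(X)<m$. The set $V$ is tight, because $d(V)=0$. Let $T$ be an inclusion-minimal tight set. Since $d(T\cap W)\ge m>d(T)$, some arc $e=uv$ of $F$ leaves $T\cap W$ but does not leave $T$. Thus $u\in T\cap W$ and $v\in T\setminus W$.

The arc $e$ leaves no tight set $X$. Otherwise $u\in X\cap T$, and (2) gives

$$d(X\cap T)\le h(X)+h(T)-h(X\cup T)=\max\{h(X),h(T)\}\le h(X\cap T).$$

By the hypothesis, equality holds throughout. So $X\cap T$ is tight. It omits $v$, contrary to the minimality of $T$.

Give $e$ the label $m$, remove it from $F$ (but not from $D$), and lower $h(u)$ to $m-1$. The hypothesis still holds. Indeed, a closed set $X$ that $e$ leaves contains $u$ and was not tight. So either it had $d(X)>h(X)$, or it had $h(X)=m$ and its height has dropped too. Label the remaining arcs of $F$ by induction. The only closed sets whose height dropped are those with $u\in X\subseteq W$. They need the one further label $m$, and $e$ supplies it because $v\notin W$. ∎

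*Proof of the Theorem.* Let $f$ be the flow and let $t=\lceil\tau/k\rceil$. Let $P$ and $N$ be the sets of arcs on which $f$ is positive and negative, respectively. If a dicut $C$ has $a$ arcs in $P$ and $b$ arcs in $N$, then (1) gives

$$0=\sum_{e\in C}f(e)\le (k-1)a-b=ka-|C|. \tag{3}$$

Hence $a\ge t$. The same argument for $-f$ gives $b\ge t$.

Fix a vertex $r$. Give it height $0$, and give every other vertex height $t$. Apply the Lemma with $F=P$. This labels $P$ so that all of $1,\dots,t$ appear in every dicut $\delta(X)$ with $r\notin X$.

Reversing all arcs preserves the dicuts and exchanges their two sides. So the Lemma likewise labels $N$ so that all of $1,\dots,t$ appear in every dicut $\delta(X)$ with $r\in X$.

Since $P$ and $N$ are disjoint, no arc has two labels. The label classes $1,\dots,t$ are therefore $t$ disjoint dijoins. ∎

## 3. The algorithm and the corollaries

The proof is a greedy algorithm. Each step lowers one height, so each of the two applications of the Lemma takes $t(|V|-1)$ steps. We have $t\le|A|$ whenever $D$ has a dicut.

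The only nontrivial task is to find $e$. The last paragraph of the Lemma's proof works for any arc $uv\in F$ that leaves $W$ and leaves no tight set. Throughout the run, $r$ has height $0$ and every other vertex has height $m$ or $m-1$. In particular, no arc of $F$ leaves a tight set containing $r$. Hence an arc $uv\in F$ leaving $W$ is suitable exactly when

$$d_F(X)\ge m\quad\text{for every closed $X$ with } u\in X \text{ and } v,r\notin X.$$

This is one minimum-cut computation from $u$ to $\{v,r\}$: give the arcs of $F$ capacity $1$, and give the reverse of every arc of $D$ infinite capacity. Each step needs at most $|A|$ such tests. So, given the flow, we find the dijoins in polynomial time.

We now recover Theorems 1 and 2 of [2], using the same two existence theorems for flows.

* Every 2-edge-connected graph has a nowhere-zero $6$-flow [9], and one can be found in polynomial time [12].
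* For every positive integer $p$, every $6p$-edge-connected graph has a nowhere-zero circular $(2+1/p)$-flow [8].

**Corollary.** *Let $D$ have minimum dicut size $\tau$.*

1. *$D$ has $\lceil\tau/6\rceil$ disjoint dijoins, and they can be found in polynomial time.*
2. *If the underlying graph is $6p$-edge-connected, then $D$ has $\lceil \tau p/(2p+1)\rceil$ disjoint dijoins.*

*Proof.* In part 1, the case $\tau=0$ is trivial, and if $\tau=1$ then $A$ is a dijoin. If $\tau\ge2$, the underlying graph is 2-edge-connected, because a cut with at most one arc is a dicut. Apply the Theorem and the algorithm with $k=6$. For part 2, apply the Theorem with $k=2+1/p$. ∎

A recent preprint of Jafari [6] obtains a nowhere-zero circular $(2+1/p)$-flow from edge-connectivity $4p+2$. It can be used in place of [8] in part 2.

## 4. Two extensions

The flow is used only in (3), so the same proof works under weaker hypotheses.

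**Arcs of weight zero.** Suppose that $S\subseteq A$ meets every dicut of $D$ in at least $\tau$ arcs, and that $(V,S)$ has a nowhere-zero circular $k$-flow. Extend the flow by zero. Then (3) holds with $|C\cap S|$ in place of $|C|$, so $S$ contains $\lceil\tau/k\rceil$ disjoint dijoins of $D$. This is the weighted extension indicated at the end of [2].

**One-sided conservation.** The condition $\partial f=0$ can be weakened to $\partial f(v)\ge0$ for all $v\ne r$. (A similar degree condition appears in [1].) By (1) and $\sum_v\partial f(v)=0$, the sum of $f$ over a dicut $\delta(X)$ is then nonnegative if $r\notin X$ and nonpositive if $r\in X$. As in (3), we get $a\ge t$ in the first case and $b\ge t$ in the second. These are the only bounds that the two applications of the Lemma use.

For example, suppose that the odd-degree vertices other than $r$ can be joined to $r$ by edge-disjoint paths in the underlying graph. Send one unit along each path towards $r$. The remaining edges form a graph with all degrees even, so they decompose into cycles. Send one unit around each cycle. Then $|f|=1$ on every arc, so we may take $k=2$ and obtain $\lceil\tau/2\rceil$ disjoint dijoins. A nowhere-zero $2$-flow, in contrast, exists only when all degrees are even.
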